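\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}

\title[Convexity and smoothness of subspaces of $L^1$]{A short proof of the estimates for the moduli of convexity and smoothness of subspaces of $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lajara, Pallar\'es and Troyanski renormed $L^1(\mu)$, for a probability measure $\mu$, so that both the modulus of convexity and the modulus of smoothness of each subspace are controlled by the distributions of its elements. We give a short proof of their theorem. Both estimates are deduced from one two-sided inequality for the Luxemburg norm of the function $|t|-\log(1+|t|)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

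For a real normed space $X\neq\{0\}$ with unit sphere $S_X$, we write
$$\delta_X(\epsilon)=\inf\left\{1-\frac{\|u+v\|}{2}: u,v\in S_X,\ \|u-v\|=\epsilon\right\},\qquad 0<\epsilon\leq 2,$$
for its modulus of convexity, and
$$\rho_X(\tau)=\sup\left\{\frac{\|x+\tau y\|+\|x-\tau y\|}{2}-1: x,y\in S_X\right\},\qquad \tau>0,$$
for its modulus of smoothness. Uniform convexity means that $\delta_X$ is strictly positive, and uniform smoothness that $\rho_X(\tau)=o(\tau)$ as $\tau\to0$.

Let $\mu$ be a probability measure. By a theorem of Rosenthal \cite{Ros}, a reflexive subspace of $L^1(\mu)$ is isomorphic to a subspace of some $L^p$ with $p>1$, so it can be renormed to have both properties. A single equivalent norm on $L^1(\mu)$ can in fact serve for all reflexive subspaces. This was shown in \cite{DKT} for uniform convexity and in \cite{FMZ} for uniform smoothness. Versions for Bochner spaces were later obtained by Fabian and Lajara \cite{FL1,FL2}.

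The quantitative result is due to Lajara, Pallar\'es and Troyanski \cite{LPT}. To state it, put $F_f(t)=\mu(\{|f|>t\})$ and attach to each subspace $X\neq\{0\}$ of $L^1(\mu)$ the functions
\begin{align*}
C_X(t)&=\inf\{F_f(t): f\in X,\ \|f\|_1=1\}, && 0<t<1,\\
G_X(t)&=\sup\left\{\int_t^{\infty}F_f(s)\,ds: f\in X,\ \|f\|_1=1\right\}, && t>0.
\end{align*}

\begin{theorem}[{\cite[Theorem 1]{LPT}}]\label{main}
For every probability measure $\mu$, the space $L^1(\mu)$ has an equivalent norm in which each subspace $X\neq\{0\}$ satisfies
\begin{equation}\tag{A}
\delta_X(\epsilon)\geq K_1\,\epsilon^2\sup_{0<t<1}t^2C_X^3(t),\qquad 0<\epsilon\leq2,
\end{equation}
and
\begin{equation}\tag{B}
\rho_X(\tau)\leq K_2\,\tau^2\int_0^{1/\tau}G_X(t)\,dt,\qquad \tau>0,
\end{equation}
where $K_1$ and $K_2$ are positive constants that do not depend on $X$.
\end{theorem}

If $X$ is reflexive, then $G_X(T)\to0$ as $T\to\infty$ by the Dunford--Pettis theorem, and (B) gives uniform smoothness. Moreover, splitting the integral $\int_0^\infty F_f$ at $t$ and $T$ shows that $1\leq t+TC_X(t)+G_X(T)$ for $0<t<1<T$. Hence $C_X(t)>0$, and (A) gives a modulus of convexity of power type 2.

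The only earlier proof of Theorem \ref{main} that we know is the one in \cite{LPT}. It starts from a piecewise defined Orlicz function, establishes growth inequalities for it, and bounds its second differences by a case analysis. It then obtains (A) by truncating the functions involved at suitable levels. For (B) it uses a result of Figiel \cite{Fig} that reduces $\rho_X$ to orthogonal pairs, followed by computations with Stieltjes integrals.

The proof given here needs none of these steps. We estimate only one quantity, namely $2-\|u+v\|$ for unit vectors $u$ and $v$, and we do so from both sides.

\begin{prop}\label{chord}
Let $M(t)=|t|-\log(1+|t|)$. The Luxemburg norm
$$\|f\|=\inf\left\{\lambda>0:\int M(f/\lambda)\,d\mu\leq1\right\}$$
satisfies $\|f\|\leq\|f\|_1\leq3\|f\|$ on $L^1(\mu)$. If $\|u\|=\|v\|=1$ and $h=u-v$, then
\begin{equation}\label{eq:chord}
\frac1{588}\left(\int|h|^{2/3}\,d\mu\right)^3\ \leq\ 2-\|u+v\|\ \leq\ \int\min\{h^2,|h|\}\,d\mu .
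\end{equation}
\end{prop}

The left inequality gives (A) with $K_1=1/1176$, and the right one gives (B) with $K_2=144$. With another Orlicz function, the same argument lowers the exponent $3$ in (A) to any number greater than $2$ (Remark \ref{exponent}).

Several ideas are borrowed. From \cite{LPT} we keep the choice of a Luxemburg norm with $M''(t)$ of order $t^{-2}$ at infinity, and the plan of integrating pointwise bounds for second differences of $M$. For this method in Orlicz spaces see also Maleev and Troyanski \cite{MT}. Measuring smoothness by upper bounds for $2-\|u+v\|$ goes back to Bana\'s \cite{Ban}. The passage from such bounds to $\rho_X$, inequalities \eqref{eq:normalize} below, appears in Ivanov \cite[proof of Lemma 7]{Iva}. These two inequalities are instances of those of Maligranda \cite{Mal} and of Massera and Sch\"affer \cite{MS}, and we include their short proof. Finally, our use of H\"older's inequality is a familiar device from the study of the uniform convexity of $L^p$, $1<p<2$. None of the results cited above is assumed in the next section.

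\section{Proof of the Main Theorem}

\subsection*{The Orlicz norm: proof of Proposition \ref{chord}}

The function $M$ is even and of class $C^2$, with
$$M(0)=0,\qquad M'(t)=\frac{t}{1+|t|},\qquad M''(t)=\frac1{(1+|t|)^2}.$$
Thus $M$ is convex and $1$-Lipschitz, and so is the functional $\Phi(f)=\int M(f)\,d\mu$ on $(L^1(\mu),\|\cdot\|_1)$. By Jensen's inequality,
$$M(\|f\|_1)\leq\Phi(f)\leq\|f\|_1 .$$
Since $M(3)=3-\log4>1$, the symmetric convex set $\{\Phi\leq1\}$ lies between the $L^1$-balls of radii $1$ and $3$. Its Minkowski functional $\|\cdot\|$ is therefore a norm, and $\|f\|\leq\|f\|_1\leq3\|f\|$. By continuity, $\Phi(f)=1$ whenever $\|f\|=1$.

Now let $\|u\|=\|v\|=1$, and put $h=u-v$, $w=(u+v)/2$ and
$$D=\Phi(u)+\Phi(v)-2\Phi(w)=2\bigl(1-\Phi(w)\bigr).$$
Write $w=\lambda z$ with $\lambda=\|w\|\leq1$ and $\|z\|=1$. Convexity gives $\Phi(w)\leq\lambda$, and the Lipschitz property gives $1-\Phi(w)=\Phi(z)-\Phi(w)\leq\|z-w\|_1\leq3(1-\lambda)$. In other words,
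\begin{equation}\label{eq:D}
D/3\leq 2-\|u+v\|\leq D .
\end{equation}

By Taylor's formula, at each point $M(u)+M(v)-2M(w)$ equals $\frac14h^2M''(\xi)$ for some $\xi$ between $u$ and $v$. It is also at most $|h|$, because $M$ is $1$-Lipschitz. Hence, with $W=1+|u|+|v|$,
\begin{equation}\label{eq:pointwise}
\frac{h^2}{4W^2}\leq M(u)+M(v)-2M(w)\leq\min\{h^2,|h|\}.
\end{equation}
The middle term has integral $D$, so the right inequality of \eqref{eq:chord} follows from \eqref{eq:D}. For the left one, apply H\"older's inequality to $|h|^{2/3}=(h^2/W^2)^{1/3}\,W^{2/3}$. As $\int W\,d\mu\leq7$, we get
\begin{equation}\label{eq:holder}
\left(\int|h|^{2/3}\,d\mu\right)^3\leq\left(\int W\,d\mu\right)^2\int\frac{h^2}{W^2}\,d\mu\leq196\,D\leq588\,(2-\|u+v\|).
\end{equation}
This proves the proposition. \qed

\medskip

From now on $X$ is a nonzero subspace of $L^1(\mu)$, equipped with the norm $\|\cdot\|$.

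\subsection*{(A) The modulus of convexity}

Let $u,v\in S_X$, let $h=u-v$ have norm $\|h\|=\epsilon$, and let $0<t<1$. Since $h\in X$ and $\|h\|_1\geq\epsilon$, we have $|h|>t\epsilon$ on a set of measure at least $C_X(t)$. So $\int|h|^{2/3}\,d\mu\geq(t\epsilon)^{2/3}C_X(t)$, and \eqref{eq:chord} yields
$$1-\frac{\|u+v\|}2\geq\frac1{1176}\,\epsilon^2\,t^2C_X^3(t).$$
This is (A). \qed

\subsection*{(B) The modulus of smoothness}

Let $x,y\in S_X$ and $\tau>0$. Write
$$x+\tau y=au,\qquad x-\tau y=bv,\qquad\text{with } u,v\in S_X \text{ and } a,b\geq0 .$$
Replacing $y$ by $-y$ if necessary, we may assume that $a\geq b$. The triangle inequality then gives $a\geq1$ and $a-b\leq2\tau$. Taking norms in the identities
$$a(u+v)=2x+(a-b)v,\qquad a(u-v)=2\tau y-(a-b)v,$$
we obtain
\begin{equation}\label{eq:normalize}
a+b-2\leq a\,(2-\|u+v\|),\qquad a\|u-v\|\leq4\tau .
\end{equation}
By the second inequality, $a(u-v)=12\tau g$ for some $g\in X$ with $\|g\|_1\leq1$. By the first one, together with \eqref{eq:chord} and $a\leq a^2$,
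$$a+b-2\leq\int\min\{(12\tau g)^2,\,12\tau|g|\}\,d\mu\leq144\,\tau^2\int|g|\min\{|g|,1/\tau\}\,d\mu .$$

For $r\geq0$ and $T>0$ we have $r\min\{r,T\}\leq2\int_0^T(r-t)_+\,dt$, since the right side equals $r^2$ if $r\leq T$ and $2rT-T^2$ otherwise. Apply this with $r=|g|$ and $T=1/\tau$. By Fubini's theorem,
$$\frac{a+b}2-1\leq144\,\tau^2\int_0^{1/\tau}\!\!\int(|g|-t)_+\,d\mu\,dt .$$
The inner integral equals $\int_t^\infty F_g(s)\,ds$. It is at most $G_X(t)$, because replacing a nonzero $g$ by $g/\|g\|_1$ can only increase it. As $a=\|x+\tau y\|$ and $b=\|x-\tau y\|$, this is (B), and the proof of Theorem \ref{main} is complete. \qed

\begin{remark}\label{exponent}
For each $0<\alpha<1$, Theorem \ref{main} remains true with $C_X^{2+\alpha}(t)$ in place of $C_X^3(t)$, the norm and the constants now depending on $\alpha$. Since $C_X\leq1$, this is a stronger statement. To see it, let $M$ be the function with
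$$M(0)=M'(0)=0,\qquad M''(t)=\alpha(1+|t|)^{-1-\alpha},$$
and fix $L>1$ with $M(L)>1$. We still have $|M'|\leq1$ and $0<M''\leq1$. So the comparison of norms, \eqref{eq:D} and the proof of (B) go through with $L$ in place of $3$ and $4L$ in place of $12$. The left side of \eqref{eq:pointwise} becomes $\alpha h^2/(4W^{1+\alpha})$, and \eqref{eq:holder} becomes
\begin{align*}
\left(\int|h|^{2/(2+\alpha)}\,d\mu\right)^{2+\alpha}
&\leq\left(\int W\,d\mu\right)^{1+\alpha}\int\frac{h^2}{W^{1+\alpha}}\,d\mu\\
&\leq\frac{4L(1+2L)^{1+\alpha}}{\alpha}\,(2-\|u+v\|).
\end{align*}
As in the proof of (A), the left side is at least $\epsilon^2t^2C_X^{2+\alpha}(t)$ when $h\in X$ and $\|h\|=\epsilon$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ban} J. Bana\'s, \emph{On moduli of smoothness of Banach spaces}, Bull. Polish Acad. Sci. Math. \textbf{34} (1986), 287--293.

\bibitem{DKT} S. J. Dilworth, D. Kutzarova and S. Troyanski, \emph{On some uniform geometric properties in function spaces}, in: General Topology in Banach Spaces, Nova Science Publishers, 2001.

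\bibitem{FL1} M. Fabian and S. Lajara, \emph{Smooth renormings of the Lebesgue--Bochner function space $L^1(\mu,X)$}, Studia Math. \textbf{209} (2012), 247--265.

\bibitem{FL2} M. Fabian and S. Lajara, \emph{Rotund renormings in spaces of Bochner integrable functions}, J. Convex Anal. \textbf{22} (2015), 1025--1039.

\bibitem{FMZ} M. Fabian, V. Montesinos and V. Zizler, \emph{On weak compactness in $L_1$ spaces}, Rocky Mountain J. Math. \textbf{39} (2009), 1885--1893.

\bibitem{Fig} T. Figiel, \emph{On the moduli of convexity and smoothness}, Studia Math. \textbf{56} (1976), 121--155.

\bibitem{Iva} G. M. Ivanov, \emph{Modulus of supporting convexity and supporting smoothness}, arXiv:1503.08912 (2015).

\bibitem{LPT} S. Lajara, A. J. Pallar\'es and S. Troyanski, \emph{Moduli of convexity and smoothness of reflexive subspaces of $L^1$}, J. Funct. Anal. \textbf{261} (2011), 3211--3225; arXiv:1104.2802.

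\bibitem{MT} R. P. Maleev and S. L. Troyanski, \emph{On the moduli of convexity and smoothness in Orlicz spaces}, Studia Math. \textbf{54} (1975), 131--141.

\bibitem{Mal} L. Maligranda, \emph{Simple norm inequalities}, Amer. Math. Monthly \textbf{113} (2006), 256--260.

\bibitem{MS} J. L. Massera and J. J. Sch\"affer, \emph{Linear differential equations and functional analysis, I}, Ann. of Math. (2) \textbf{67} (1958), 517--573.

\bibitem{Ros} H. P. Rosenthal, \emph{On subspaces of $L^p$}, Ann. of Math. (2) \textbf{97} (1973), 344--373.

\end{thebibliography}

\end{document}
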